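\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist,algorithm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ehat}{\hat{\eps}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\YES}{{\small\textsf{YES}}}
\newcommand{\NO}{{\small\textsf{NO}}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\diam}{diam}

\title{Deconstructing Approximate Minkowski Sums:\\
Convex Summands and Exact Optima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a polygonal shape $Q$ with $n$ vertices and a convex body $B$, we ask
whether $Q$ lies within Hausdorff distance $\eps$ of some Minkowski sum
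$P\oplus rB$. When $B$ is a disk, Berberich, Halperin, Kerber and Pogalnikova
decide this for one radius $r$ in $O(n\log n)$ time. We compute the exact set of
\emph{all} feasible radii in $O(n\log n)$ expected time, and we prove that
$\Omega(n\log n)$ time is needed even for one radius and a simple polygon. For
\emph{every} convex body $B$ of constant description complexity, we decide the
question in $O(n\log n)$ expected time and find the smallest $\eps$ or the
largest $r$ exactly in $O(n\log^2 n)$ expected time. For a convex $Q$ and a disk
of radius $r\ge\eps$, we compute a polygon $P$ with the minimum number $k$ of
vertices in $O(nk+n\log n)$ time; the earlier guarantee was $k+1$ vertices.
\end{abstract}

\section{Introduction}

A convex tool $B$, scaled by a factor $r$ and translated over a planar set $P$,
sweeps out the \emph{Minkowski sum} $P\oplus rB$. For a disk this is the
$r$-offset of $P$. Often only a polygonal approximation $Q$ of the swept region is
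available, and one would like to recover $P$. Berberich, Halperin, Kerber and
Pogalnikova~\cite{BHKP} introduced this \emph{deconstruction problem} for disks,
with applications to wood cutting and to digital pens. A pen tip may also be
elliptic or rectangular, and neither its size nor the accuracy of the data need be
known. We therefore study three questions.

\begin{compactdesc}
\item[Problem 1: decision.] Given $Q$, $B$ and $r,\eps>0$, is there a
\emph{solution}, that is, a compact set $P$ such that $P\oplus rB$ has Hausdorff
distance at most $\eps$ from $Q$?
\item[Problem 2: best parameters.] For given $r$, find the smallest tolerance
$\ehat$ that admits a solution. For given $\eps$, find the largest such radius
$r^*$.
\item[Problem 3: smallest solution.] Find a polygonal solution with the minimum
number $\OPT$ of vertices.
\end{compactdesc}

To our knowledge the best results are still those of~\cite{BHKP}, all for the
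disk. Their main theorem solves Problem~1 in $O(n\log n)$ time. They approximate
$\ehat$ and $r^*$ by bisection, at a cost that grows with the precision. For convex
$Q$ they find a solution with at most $\OPT+1$ vertices in linear time. Summands
other than disks, and the removal of the extra vertex, are two of their open
problems.

An extra vertex also occurs in the algorithms of Lopez and Reisner~\cite{LR} for
Hausdorff approximation of convex polygons. Agarwal and Har-Peled~\cite{AH} solve
that problem exactly when the vertices must be chosen among the input points. With
free vertices, exact algorithms are known for a polygon nested between two convex
polygons~\cite{ABOSY} and for related covering problems~\cite{RSZ}. These
algorithms compose fractional linear maps. In Problem~3 the edges of $P$ roll on
circles, so every edge adds a square root to the composition.

\para{Contributions}
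We solve Problem~1 in $O(n\log n)$ expected time for every convex body $B$ of
constant description complexity, such as an ellipse or a polygon with a bounded
number of sides (Theorem~\ref{thm:decide}). Neither symmetry, smoothness nor
general position is assumed. For all these bodies we solve both parts of Problem~2
exactly in $O(n\log^2n)$ expected time (Theorem~\ref{thm:optimize}).

For the disk we compute $r^*$ in $O(n\log n)$ expected time
(Theorem~\ref{thm:radius}). This answers Problem~1 for all radii at once, within
the bound that~\cite{BHKP} obtain for a single radius. The bound is optimal, even
for a single radius and a simple polygon (Theorem~\ref{thm:lower}). Unlike the
algorithm of~\cite{BHKP}, these algorithms are randomized. Their output is always
correct.

For convex $Q$ and a disk with $r\ge\eps$, which includes the setting
of~\cite{BHKP}, we solve Problem~3 deterministically in
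$O(n\cdot\OPT+n\log n)$ time (Theorem~\ref{thm:convex}). We show that their greedy
construction is optimal for at least one of $O(n)$ explicit starting points. The
reason is a convexity property, of the kind that Gillis~\cite{Gillis} found for
nested polygons.

\para{Organization}
Section~\ref{sec:decide} treats Problem~1 and Section~\ref{sec:search} treats
Problem~2. The lower bound is in Section~\ref{sec:lower}, and Problem~3 in
Section~\ref{sec:convex}. Section~\ref{sec:open} lists the questions that remain.

\section{The Decision Algorithm for Convex Summands}\label{sec:decide}

We write $D_t$ for the closed disk of radius $t$ about the origin and $d_H$ for the
Hausdorff distance. For a convex body $K$ with the origin in its interior,
$\|x\|_K=\min\{\lambda\ge0\mid x\in\lambda K\}$ is its gauge, which need not be
symmetric.

A set or function is \emph{elementary} if it is defined by a first-order formula
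of bounded size over the reals, with $O(1)$ input numbers as coefficients. Our
model is the real RAM with roots of polynomials of bounded degree, so a first-order
question about $O(1)$ elementary objects takes constant time. We use the following
standard facts~\cite{BPR}. An elementary planar set splits into $O(1)$ points,
smooth open arcs and open faces. An elementary curve has $O(1)$
\emph{half-branches} (germs of arcs leaving a point) at each point, and exactly two
at all but $O(1)$ points of its closure. A bounded elementary function of one
variable has one-sided limits.

A \emph{trapezoid} is a bounded elementary set that lies over an interval of
abscissae, between the graphs of two continuous functions, its \emph{floor} and
\emph{ceiling}. Each of its four sides may be included or excluded, and all its
vertical sections are nonempty. Arcs and points are allowed as degenerate
trapezoids.

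Throughout, $Q$ is a nonempty compact polygonal region with $n$ vertices, possibly
disconnected or with holes. Points and segments count as polygonal regions. The
summand $B\subseteq D_1$ is an elementary convex body with the origin in its
interior.

\para{The criterion}
Let $\Pi=\{p\mid p+rB\subseteq Q\oplus D_\eps\}$. The two inclusions that express
$d_H(P\oplus rB,Q)\le\eps$ give the following statement, which was observed for
disks in~\cite{BHKP}.

\begin{proposition}\label{prop:criterion}
A compact set $P$ is a solution if and only if $P\subseteq\Pi$ and
$Q\subseteq P\oplus rB\oplus D_\eps$. Hence a solution exists if and only if $\Pi$
is one.
\end{proposition}

The minimum $\ehat=\min_P d_H(P\oplus rB,Q)$ is attained, since the nonempty
compact subsets of a box form a compact space. Moving $rB$ by $\eta$ in Hausdorff
distance changes $\ehat$ by at most $\eta$. Moreover, $\ehat$ is nondecreasing in
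$r$, because $P\oplus rB=(P\oplus(r-r')B)\oplus r'B$ for $r'<r$. So the feasible
tolerances form an interval $[\ehat,\infty)$ and the feasible radii an interval
$[0,r^*]$.

For $\eps>\ehat$ there is always a polygonal solution: take the squares of a fine
grid that meet an optimal $P$. For the disk there is one for $\eps=\ehat$ as well,
and a polygonal solution can be computed in $O(n\log n)$ time for all feasible
parameters~\cite[Section~2]{BHKP}. For other summands the solution we return is
$\Pi$, which may have curved edges.

Let $\Omega$ be a box that contains $Q\oplus D_\eps$ in its interior.

\begin{algorithm}[H]
\caption{\textsc{Decide}$(Q,B,r,\eps)$}
\begin{compactenum}[(1)]
\item $U\gets\Omega\setminus(Q\oplus D_\eps)$
\item $\Pi\gets\Omega\setminus(U\oplus(-rB))$
\item $W\gets\Omega\setminus(\Pi\oplus(rB\oplus D_\eps))$
\item return \YES\ if $W\cap Q=\emptyset$, and \NO\ otherwise
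\end{compactenum}
\end{algorithm}

Step~(2) does yield $\Pi$: if $p\in\Omega$ and $p+rB$ leaves $\Omega$, then it
meets $\partial\Omega\subseteq U$. Correctness now follows from
Proposition~\ref{prop:criterion}. It remains to implement the three sums, whose
operands are curved and may have parts of lower dimension.

\para{Reduction to strictly convex summands}
For $\eta>0$ the body $B_\eta=\{x\mid \|x\|_B+\eta|x|\le1\}$ is elementary and
strictly convex, and $d_H(B,B_\eta)\le\eta$. Let $c$ bound the radii under
consideration; note that $r^*\le\diam\Omega/\diam B$. For $r\le c$, a solution for
$(B,r,\eps)$ is one for $(B_\eta,r,\eps+c\eta)$. If the former instance has no
solution, then neither has the latter once $\eta$ is small. Hence the decision,
$\ehat$ and $r^*$ are all obtained from the perturbed instances as $\eta\to0$.

Every test made by our algorithms is a first-order statement about $O(1)$
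elementary objects. Its outcome for all sufficiently small $\eta>0$ can therefore
be found in constant time, and so can the limit of a computed number. We call this
running the algorithm with an \emph{infinitesimal}. Our bounds depend on $B$ only
through the size of its defining formula. We may thus assume that $B$ is strictly
convex. Then so are all three summands in \textsc{Decide}.

\para{The complexity of a sum}
A linear bound for sums with disjoint \emph{convex} sets is due to Kedem et
al.~\cite{KLPS}. We need it for nonconvex sets in degenerate position, and we use
the planarity argument behind Voronoi diagrams for convex distance
functions~\cite{LS}.

\begin{definition}
A \emph{vertex} of a finite family of bounded elementary sets is a point that is
interior to no member and at which the union of their boundaries has at least three
half-branches. The family is \emph{sparse} if, for every subfamily with $j$
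members, the total number of half-branches at its vertices is $O(j)$.
\end{definition}

\begin{lemma}\label{lem:sparse}
Let $X_1,\dots,X_m$ be pairwise disjoint bounded elementary sets, and let $K$ be an
elementary strictly convex body with the origin in its interior. Then the sets
$A_i=X_i\oplus K$ form a sparse family.
\end{lemma}

\begin{proof}
The hypothesis passes to subfamilies, so we consider the whole family.

We first split $G=\bigcup\partial X_i$ into $O(m)$ disjoint \emph{sites}, each a
point or a smooth open elementary arc, so that every $\partial X_i$ is a union of
sites. To see that this is possible, cut the $X_i$ into points, arcs and faces, and
mark the $O(m)$ endpoints and corners of these pieces. At most one arc passes
through an unmarked point, and at most two faces border on it, from opposite sides.
The pairs of pieces that are consecutive at some unmarked point thus form a planar
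graph. Each such pair begins or ceases to touch at $O(1)$ points, which we also
mark.

For a site $s$, let $\Gamma_s$ be the set of points $c+k$ with $c\in s$ and
$k\in\partial K$. If $s$ is an arc, we also require that its tangent at $c$ be
parallel to a supporting line of $K$ at $k$; this leaves two choices of $k$. So
$\Gamma_s$ is elementary of dimension at most one. Call a point of its closure
\emph{exceptional for $s$} if $\Gamma_s$ does not have exactly two half-branches
there, or if it is a limit of $c+k$ as $c$ tends to an end of the arc $s$. Each
site has $O(1)$ exceptional points.

If $v\in\partial A_i$, then $v-K$ meets the closure of $X_i$ but its interior does
not. It therefore touches a site $s$, and $v\in\Gamma_s$. Along a half-branch at a
vertex $v$, choose the touching point as an elementary function. Near $v$ it stays
in one site $s$ and converges to a point $c\in v-\partial K$. For only $O(m)$
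half-branches is $v$ exceptional for $s$. For all others $c\in s$, and we draw the
segment $vc$, a \emph{spoke}, keeping one spoke per pair $(v,s)$.

For a vertex $v$ we have $\|v-x\|_K\ge1$ for all $x\in G$, so a spoke meets $G$
only at its end. Suppose spokes $vc$ and $wc'$ share a point $z\notin G$. Then
\[
1\le\|v-c'\|_K\le\|v-z\|_K+\|z-c'\|_K,\qquad
1\le\|w-c\|_K\le\|w-z\|_K+\|z-c\|_K .
\]
The right-hand sides add up to $2$, so equality holds throughout. By strict
convexity, $v-z$ is a nonnegative multiple of $z-c'$. So is $w-z$, and both have
gauge $1-\|z-c'\|_K$. Hence $v=w$. The spokes therefore form a planar bipartite
graph between vertices and sites.

Consider a vertex that is exceptional for no site. Each of its half-branches lies
on $\Gamma_s$ for a neighbor $s$, and each such $\Gamma_s$ has just two
half-branches there. So it has neighbors $s\ne s'$ for which
$\Gamma_s\cup\Gamma_{s'}$ has at least three. Assign the vertex to this pair. A
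pair receives $O(1)$ vertices, and by planarity $O(m)$ pairs receive any. Thus
there are $O(m)$ vertices and, by planarity again, $O(m)$ spokes. Each spoke
accounts for at most two half-branches.
\end{proof}

\para{Computing a sum}
We use a randomized incremental construction with a history
graph~\cite{CS,BDSTY}. We give the details because isolated points of $\Pi$ affect
the answer, and because Section~\ref{sec:search} reuses the analysis.

\begin{lemma}\label{lem:union}
Given a sparse family $A_1,\dots,A_m$ and a trapezoid $\Delta$, we can partition
$\Delta\setminus\bigcup A_i$ into $O(m)$ trapezoids in $O(m\log m)$ expected time.
\end{lemma}

\begin{proof}
Cut each member into $O(1)$ trapezoids whose vertical sections are connected
components of the member's sections. Number all floors and ceilings, those of
$\Delta$ first. For a subfamily $S$, a \emph{stick} is a component of a vertical
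section of $\Delta\setminus\bigcup S$. Its lower end is formed by the floor of
$\Delta$, or by the ceiling of a trapezoid whose section adjoins it from below.
Among these curves take the one with the smallest number, and do the same at the
upper end. The resulting pair is the \emph{label} of the stick. A \emph{cell} is
the union of the sticks with one label over a maximal interval of abscissae. The
cells are trapezoids, and they partition $\Delta\setminus\bigcup S$.

A member \emph{kills} a labelled stick if it meets the stick, or adjoins one of its
ends with a curve of smaller number. It \emph{conflicts} with a cell if it kills
one of its sticks. A cell survives an insertion exactly when there is no conflict.
For a fixed label, each member kills over $O(1)$ intervals of abscissae. So each
end of a cell is forced either by $\Delta$ and the label, or by a single member.
Counting the two members that supply the label, we obtain:
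\begin{equation}\label{eq:four}
\parbox{0.85\linewidth}{For each cell of $S$ there are at most four members such
that it is a cell of every subfamily of $S$ that contains them.}
\end{equation}

Next, $j$ members have $O(j)$ cells. Mark their vertices, the corners of their
trapezoids and of $\Delta$, and the points where some
$\partial A_i\cup\partial\Delta$ is locally neither a graph nor a vertical segment.
Discard the marks that are interior to a member. By sparsity, $O(j)$ marks with
$O(j)$ half-branches remain. At the left end of a cell, its sticks converge to a
closed vertical segment, possibly a point. Suppose this segment has no mark. Then
the floor and the ceiling continue across it, and no other boundary curve meets it:
a vertical one would produce a mark, and a crossing one would produce a mark or
bound a member that meets the cell. The cell would then extend further to the left.
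So the segment has a mark, and a mark with $d$ half-branches serves $O(d+1)$ cells.

Now insert the members in random order. An insertion breaks each conflicting cell
into $O(1)$ fragments of constant label. We sort the fragments by label and
abscissa and merge adjacent ones with equal labels into the new cells. In the
\emph{history graph}, a destroyed cell points to the $O(1)$ new cells that contain
its fragments. A member that kills a new stick also kills the old stick containing
it. Hence we find all conflicts of a member by \emph{tracing} it, that is, by
searching the history from $\Delta$ through conflicting cells.

By~\eqref{eq:four}, given the set of the first $j$ members, each of its cells was
created in step $j$ with probability at most $4/j$. So a step creates $O(1)$ cells
in expectation. If $d_j$ is the expected number of cells destroyed in step $j$, it
follows that
\begin{equation}\label{eq:destroyed}
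d_1+\dots+d_j=O(j).
\end{equation}
By symmetry, any later member conflicts in expectation with $d_{j+1}$ of the cells
present after step $j$, and with at most $4d_{j+1}/j$ of those created in that
step. By~\eqref{eq:destroyed}, tracing it takes expected time
$O(1+\sum_j d_{j+1}/j)=O(\log m)$. The expected number of fragments is $O(m)$, so
sorting them also takes $O(m\log m)$ expected time.
\end{proof}

\begin{theorem}\label{thm:decide}
For every elementary convex body $B$, Problem~1 can be decided in $O(n\log n)$
expected time. If the answer is \YES, we obtain the largest solution $\Pi$ as a
union of $O(n)$ trapezoids.
\end{theorem}

\begin{proof}
Partition $Q$ into $O(n)$ trapezoids by a sweep. By Lemmas~\ref{lem:sparse}
and~\ref{lem:union}, each of steps (1)--(3) turns $O(n)$ disjoint trapezoids into
$O(n)$ disjoint trapezoids. Step~(4) asks whether the trapezoids of $W$ and $Q$
together are pairwise disjoint. Disjoint trapezoids keep their vertical order, so
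the Shamos--Hoey sweep~\cite{SH} applies: test pairs as they become adjacent, and
stop at the first intersection. To respect open and closed sides, we process each
event abscissa in three stages: just before it, at it, and just after it. The sweep
takes $O(n\log n)$ time.
\end{proof}

\section{Computing $\ehat$ and $r^*$ Exactly}\label{sec:search}

We treat both searches with one parameter $t$, which stands for $\eps$ or for $-r$.
A solution then exists if and only if $t$ is at least some threshold $\hat t$. A
\emph{moving set} $A(t)$ is a family of planar sets for which
$\{(x,t)\mid x\in A(t)\}$ is elementary.

\para{The first moment of coverage}
We begin with the case in which $\Pi$ is known explicitly as a function of $t$. We
use the following result.

\begin{lemma}[Chan~\cite{Chan}]\label{lem:chan}
Let every instance of a problem have a real value $w$, computable in constant time
for instances of constant size. Suppose that, for an instance of size $m$, we can
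do the following in $O(m\log m)$ expected time: decide whether $w\le t$ for a given
$t$, and construct $O(1)$ instances of size at most $\lceil m/2\rceil$ whose
largest value is $w$. Then $w$ can be computed in $O(m\log m)$ expected time.
\end{lemma}

\begin{lemma}\label{lem:cover}
Let $A_1(t),\dots,A_m(t)$ be $m=O(n)$ moving sets that form a sparse family for
each $t\in I=(a,b)$. Suppose that their union grows with $t$. Then
\[
\inf\bigl(\{t\in I\mid Q\subseteq\textstyle\bigcup_i A_i(t)\}\cup\{b\}\bigr)
\]
can be computed in $O(n\log n)$ expected time.
\end{lemma}

\begin{proof}
Define the elementary functions
$g_i(q)=\inf(\{t\in I\mid q\in A_i(t)\}\cup\{b\})$. Put $g_0\equiv b$ and
$g=\min_i g_i$. The individual sets need not grow, but their union does. So $q$ is
covered for all $t\in I$ with $t>g(q)$ and for none with $t<g(q)$. The desired
number is $\sup_Q g$.

An instance consists of a trapezoid $\Delta$, an index $\sigma$, a set $L$ of
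indices and a set $T$ of trapezoids from the partition of $Q$, subject to
\begin{equation}\label{eq:dominated}
g_i\ge g_\sigma\ \text{ on }\Delta\quad\text{for all }i\notin L.
\end{equation}
Its size is $\max(|L|,|T|)$. Its value $w$ is the supremum of $g$ on
$\Delta\cap\bigcup T$, or $a$ if that set is empty. We start with $\Delta=\Omega$,
$\sigma=0$, all indices and all trapezoids.

For $t'\in I$, consider the test whether
\[
\Bigl(\Delta\setminus\bigcup_{i\in L}A_i(t')\Bigr)\cap\{g_\sigma>t'\}
\]
is disjoint from $\bigcup T$. We perform it within the required time by
Lemma~\ref{lem:union}, clipping each cell to $\{g_\sigma>t'\}$, and the sweep of
Theorem~\ref{thm:decide}. If the test succeeds, then $w\le t'$. Conversely, let
$w<t'$. Every $q\in\Delta\cap\bigcup T$ then lies in some $A_i(t')$. If
$g_\sigma(q)>t'$, then $i\in L$ by~\eqref{eq:dominated}. So the test succeeds. For
$t\in[a,b)$ we thus decide $w\le t$ by running the test at $t$ plus an
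infinitesimal. Other values of $t$ are trivial.

To split an instance, draw a random sample $N\subseteq L$ of constant size. Cut
$\Delta$ along the boundaries of the sets $\{g_i<g_j\}$ with
$i,j\in N\cup\{\sigma\}$, and along vertical lines, into $O(1)$ trapezoids
$\Delta'$ on each of which one of these functions, $g_{\sigma'}$, is smallest. The
floor and ceiling of $\Delta'$ are determined by at most two indices each, and its
ends by $O(1)$ indices. Thus the size of its description does not grow during the
recursion. Put
\[
L'=\{i\in L\mid g_i(q)<g_{\sigma'}(q)\text{ for some }q\in\Delta'\}.
\]
Then $(\Delta',\sigma',L')$ satisfies~\eqref{eq:dominated}, and
$L'\cap N=\emptyset$. Sets of this form are defined by formulas of bounded size, so
they have bounded VC-dimension. By the $\eps$-net theorem~\cite{HW}, a sufficiently
large constant sample meets all such sets with more than $|L|/2$ elements, with
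probability at least $1/2$. We resample until every $L'$ has at most $|L|/2$
elements. Finally, we combine each $(\Delta',\sigma',L')$ with each half of $T$.
An instance of constant size is solved directly, since
$g=\min_{i\in L\cup\{\sigma\}}g_i$ on $\Delta$. Lemma~\ref{lem:chan} completes the
proof.
\end{proof}

\begin{theorem}\label{thm:radius}
Let $B=D_1$. Given $Q$ and $\eps$, the interval $[0,r^*]$ of feasible radii can be
computed exactly in $O(n\log n)$ expected time.
\end{theorem}

\begin{proof}
The boundary of $Q\oplus D_\eps$ consists of $O(n)$ segments and circular arcs and
is computable in $O(n\log n)$ time~\cite{BHKP}. The Voronoi diagram of these curves
has linear size and is computable within the same bound~\cite{Yap}. A sweep over it
partitions $Q\oplus D_\eps$ into $O(n)$ trapezoids $\tau$ on each of which the
distance $\delta$ to the boundary is elementary. For every $r>0$, the moving sets
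$X_\tau(r)=\{p\in\tau\mid\delta(p)\ge r\}$ partition $\Pi$. The sets
$X_\tau(r)\oplus D_{r+\eps}$ are sparse by Lemma~\ref{lem:sparse}. Their union
grows as $r$ decreases, because $\Pi\oplus rB$ is the union of all translates of
$rB$ inside $Q\oplus D_\eps$, and each of them is a union of translates of $r'B$
for $r'<r$. Apply Lemma~\ref{lem:cover} with $t=-r$.
\end{proof}

\para{Fixing the structure of $\Pi$}
When $\eps$ varies, we have no single diagram that describes $\Pi$ for all $t$. We
instead narrow the range of $t$ until $O(n)$ moving trapezoids describe it. This is
parametric search~\cite{Megiddo}, with critical values sampled at random as
in~\cite{Matousek}. We arrange the work in a constant number of batches of
independent tasks, so that $O(\log n)$ calls to \textsc{Decide} suffice.

We maintain an open interval $I$ whose closure contains $\hat t$. To
\emph{resolve} a set of $M$ numbers means to shrink $I$ so that it contains none of
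them. Repeated median finding does this in $O(M)$ time and $O(\log M)$ calls.

\begin{lemma}\label{lem:parametric}
Let $A_1(t),\dots,A_m(t)$ be moving sets that form a sparse family for each
$t\in I$. We can shrink $I$ and find $O(m)$ moving trapezoids that partition
$\Omega\setminus\bigcup A_i(t)$ for all $t$ in the new interval. In expectation,
this takes $O(\log m)$ calls to \textsc{Decide} and $O(m\log m)$ further time.
\end{lemma}

\begin{proof}
We may assume that $m$ is large. Over all random choices, only finitely many
numbers can be submitted to \textsc{Decide} below. Hence there is a fixed $t_0$,
different from all of them, that always stays in $I$. It lies just below $\hat t$,
or just above if $\hat t$ is the left end of $I$. We use $t_0$ only in the
analysis. We first resolve the $O(m)$ values at which the decomposition of a single
member into trapezoids changes.

Each test in the algorithm of Lemma~\ref{lem:union} involves $\Delta$ and at most
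$\kappa$ members, for an absolute constant $\kappa$. The outcomes of the tests on a
given tuple change at $O(1)$ \emph{critical values} of $t$. Put
$\rho=\lceil m^{1/(2\kappa)}\rceil$.

\emph{The computation at $t_0$.} We proceed in levels. A level is a collection of
pairs $(\Delta,L)$, where the list $L$ includes all members that meet the trapezoid
$\Delta$. The first level is $\Omega$ with all members. A pair with an empty list
is output. For any other pair, order $L$ randomly. Let $j=|L|$ if $|L|\le2\rho$,
and otherwise choose $j$ uniformly from $\{\rho,\dots,2\rho-1\}$. Build the history
of the first $j$ members inside $\Delta$, and trace each of the other members
through it. The final cells, with their lists of conflicting members, go to the
next level.

A pair yields $O(|L|)$ cells. For given $j<|L|$, their lists have expected total
length $(|L|-j)d_{j+1}$. By~\eqref{eq:destroyed}, the average over $j$ is $O(|L|)$.
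By~\eqref{eq:four} there are $O(|L|^4)$ possible cells, and one with more than
$|L|/\sqrt\rho$ conflicts survives $\rho$ insertions with probability at most
$e^{-\sqrt\rho}$. So with probability at least $1/2$ the total size of the level
grows by at most a constant factor, and every list shrinks by a factor of
$\sqrt\rho$. We repeat the level if this fails. There are thus $O(1)$ levels, each
of size $O(m)$ and of expected cost $O(m\log m)$.

\emph{The simulation.} A level consists of two batches of $O(m)$ independent
\emph{tasks}. A task in the first batch builds one history, and a task in the
second traces one member. Each task involves at most $2\rho+1$ members. So the
critical values of all tests that it could possibly make can be listed in
$O(\rho^\kappa)=O(\sqrt m)$ time.

We process a batch in rounds. Run every unfinished task from its beginning, until
it finishes or \emph{stalls} at a test whose outcome is not constant on $I$. Each
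run is an initial part of the run at $t_0$, so it costs no more. Then draw
$\lceil\sqrt m\,\rceil$ stalled tasks independently at random, and resolve all
their $O(m)$ critical values.

A task can stall again only if, on one side of $t_0$, it has a critical value
strictly nearer to $t_0$ than all those of the drawn tasks. For a uniformly random
stalled task this has probability at most $2/\sqrt m$, by symmetry. After $i$
rounds the expected number of stalled tasks is therefore $O(m(2/\sqrt m)^i)$. The
expected number of rounds is $O(1)$, whatever the insertion orders are, and each
round makes $O(\log m)$ calls.
\end{proof}

\begin{theorem}\label{thm:optimize}
For every elementary convex body $B$, the tolerance $\ehat$ for a given $r$, and
the radius $r^*$ for a given $\eps$, can be computed exactly in $O(n\log^2n)$
expected time.
\end{theorem}

\begin{proof}
Start with $I=(0,r)$ for $t=\eps$; the choice $P=Q$ shows that $\ehat\le r$. For
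$t=-r$, start with $I=(-c,0)$, where $c$ is our bound on the radii. Choose $\Omega$
large enough for all $t\in I$. Apply Lemma~\ref{lem:parametric} to step~(1) of
\textsc{Decide} and then to step~(2); the families are sparse by
Lemma~\ref{lem:sparse}. We obtain $O(n)$ moving trapezoids $X_i(t)$ that partition
$\Pi$ for all $t\in I$. The sets $X_i(t)\oplus rB\oplus D_\eps$ are sparse. Their
union grows with $\eps$ and, as in Theorem~\ref{thm:radius}, with $-r$. Since
$\hat t$ lies in the closure of $I$, Lemma~\ref{lem:cover} returns it. The
$O(\log n)$ expected calls to \textsc{Decide} dominate the running time.
\end{proof}

\section{A Lower Bound for Simple Polygons}\label{sec:lower}

The boundary of a simple polygon is given in order, so one might hope to decide
Problem~1 for it in linear time. However, a thin channel can join a hole to the
outside without being visible in $Q\oplus D_\eps$. We place such holes in nearly
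vertical columns, a device also used in lower bounds for presorted point
sets~\cite{DL}.

\begin{theorem}\label{thm:lower}
For $B=D_1$ and simple polygons $Q$, Problem~1 requires $\Omega(n\log n)$ steps in
the algebraic computation tree model. The bound also holds for the expected cost of
randomized algorithms that never err, and when roots of bounded degree are allowed.
\end{theorem}

\begin{proof}
Let $r=2$, $\eps=1/(400m)$ and $Z=[-10,10]\times[0,10m+10]$. Let $Q_0$ be the sum
of $Z$ and a regular $400m$-gon with a horizontal side, circumscribed about $D_2$.
Then $Z\oplus D_2\subseteq Q_0\subseteq Z\oplus D_{2+\eps}$.

Given $y\in[10,10m]^m$, remove from $Q_0$ the $2m$ open axis-parallel squares of
side $3\eps$ centered at $(\pm1+4\eps i,\,y_i)$. From each center, also remove an
open vertical channel of width $\eps$ that runs up through the top edge. The
squares have disjoint $x$-ranges. The result is thus a simple polygon $Q(y)$ with
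$\Theta(m)$ vertices, which can be written down in $O(m)$ steps. The centers of the
squares lie outside $Q(y)\oplus D_\eps$. Every point of $Q_0$ outside
$Q(y)\oplus D_\eps$ lies in one of the rectangles
$(-3,3)\times(y_i-\eps,y_i+\eps)$.

Suppose that $y$ is a permutation of $(10,20,\dots,10m)$. Put
\[
P=Z\setminus\bigcup_i\,(-5,5)\times(y_i-2-\eps,\;y_i+2+\eps).
\]
Then $P\oplus D_2$ lies in $Q_0$ and avoids the rectangles above, while
$P\oplus D_{2+\eps}=Z\oplus D_{2+\eps}\supseteq Q(y)$. The answer is \YES.

Suppose instead that $y_j=y_i+2$ for some $i,j$. Let $q=(0,y_i+1)\in Q(y)$, and let
$p$ be any point at distance $d\le2+\eps$ from $q$. If $u\in\{-1,1\}^2$ has the
signs of $p-q$, then
\[
|p-q-u|^2\le d^2-2d+2<9/4 .
\]
A center lies within $1/100$ of $q+u$, and hence in $p+D_2$. So $p\notin\Pi$, and
the answer is \NO.

Any two permutations order some pair $y_i,y_j$ differently. A connected set
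containing both therefore contains a point with $y_j=y_i+2$. So the $m!$
permutations lie in different components of the set of \YES-inputs. By Ben-Or's
argument~\cite{BenOr}, which allows roots of bounded degree, the inputs that a
correct tree accepts within $T$ steps meet at most $2^{O(T+m)}$ components. Hence
every correct tree takes $\Omega(m\log m)$ steps on at least half of the
permutations. Averaging over the random choices gives the randomized bound.
\end{proof}

\section{Minimal Solutions for Convex Polygons}\label{sec:convex}

Let $Q$ be convex, $B=D_1$, $r\ge\eps>0$ and $R=r+\eps$. For a vertex $q$ of $Q$,
put $K_q=q+D_R$. We use three facts from~\cite[Section~5]{BHKP}. The set $\Pi$ is
the convex polygon obtained by moving the edge lines of $Q$ inward by $r-\eps$. A
compact convex $P\subseteq\Pi$ is a solution if and only if it meets every $K_q$.
Both $\Pi$ and the answer to Problem~1 can be found in $O(n)$ time. We assume that
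the answer is \YES.

A single point is a solution if and only if it lies in $\Pi\cap\bigcap_qK_q$. An
intersection of equal disks has linear complexity, so divide and conquer tests this
in $O(n\log n)$ time. If there is no such point and $\Pi$ is a segment, then $\Pi$
is optimal. We may therefore assume that $\OPT\ge2$ and that $\Pi$ has interior
points.

As in~\cite{BHKP}, it suffices to consider convex solutions with all vertices on
$\partial\Pi$. Indeed, we can take the convex hull of a solution and push its
vertices to $\partial\Pi$ along rays from a point of its relative interior. This
only enlarges the polygon.

\para{From disks to arcs}
Let $u_\theta$ be the unit vector of direction $\theta$, and put
\[
H_\theta=\{x\mid\langle x,u_\theta\rangle\ge
\max_{q\in Q}\langle q,u_\theta\rangle-R\}.
\]
If a vertex $q$ attains the maximum, then $K_q\subseteq H_\theta$, and $K_q$
touches $\partial H_\theta$ at the \emph{pivot} $q-Ru_\theta$. Let $\Theta$ be the
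set of directions that have a pivot in $\Pi$.

\begin{lemma}\label{lem:halfplanes}
A nonempty compact convex set $P\subseteq\Pi$ is a solution if and only if it meets
$H_\theta$ for every $\theta\in\Theta$.
\end{lemma}

\begin{proof}
A solution meets every $K_q$, and hence every $H_\theta$. Suppose that $P$ is not a
solution. Let $\lambda>0$ be the largest of the distances between $P$ and the sets
$\Pi\cap K_q$, and let $q$ attain it. The convex set
$P'=\Pi\cap(P\oplus D_\lambda)$ is a solution. It contains no interior point of
$K_q$, since such a point could be moved toward $P$ within $\Pi\cap K_q$. So $P'$
touches $K_q$ at a point $z=q-Ru_\theta$ and lies in the half-plane
$\langle x,u_\theta\rangle\le\langle z,u_\theta\rangle$. Since
$Q\subseteq P'\oplus D_R$, the vertex $q$ is extreme in direction $\theta$. Thus
$z$ is a pivot and $\theta\in\Theta$.

Assume that $P$ has a point $p\in H_\theta$. Then $p\in\partial H_\theta$ and
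$p\ne z$. As $P'$ contains a neighborhood of $p$ in $\Pi$, no point of $\Pi$ is
interior to $H_\theta$. So $\partial H_\theta$ contains an edge of $\Pi$ with outer
normal $u_\theta$. But the line of such an edge is at distance $r-\eps<R$ from the
corresponding supporting line of $Q$. Hence $P$ misses $H_\theta$.
\end{proof}

Parametrize $\partial\Pi$ counterclockwise by arc length, as $\gamma(s)$ with
$s\in\R$ and period $\Lambda$. Discard the directions with $\Pi\subseteq H_\theta$.
For each remaining $\theta\in\Theta$, the set $H_\theta\cap\partial\Pi$ is
described by an interval $[a,b]$ of length less than $\Lambda$ and its translates
by multiples of $\Lambda$. We call all these intervals \emph{arcs}. There is at
least one, since $\OPT\ge2$. Our version of the \emph{horizon} of~\cite{BHKP} is
\[
h(s)=\inf\{b\mid[a,b]\text{ is an arc with }a>s\}.
\]
This function is nondecreasing, and it satisfies $s\le h(s)\le s+2\Lambda$ and
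$h(s+\Lambda)=h(s)+\Lambda$. By Lemma~\ref{lem:halfplanes}, parameters
$s_0\le\dots\le s_k=s_0+\Lambda$ span a solution if and only if
$s_{j+1}\le h(s_j)$ for all $j$. Hence there is such a solution with $s_0=s$ if and
only if the $k$th iterate satisfies
\begin{equation}\label{eq:close}
h^k(s)\ge s+\Lambda .
\end{equation}

\begin{lemma}\label{lem:table}
In $O(n\log n)$ time we can compute a periodic set of \emph{anchors} in $\R$, with
$O(n)$ anchors per period and including the vertices of $\Pi$, together with the
following description of $h$. On every \emph{gap} $G$, that is, on every open
interval between consecutive anchors, $h=\min(c_G,f_G)$. Here $c_G$ is an anchor,
and $f_G$ is either identically $\infty$ or continuous and increasing. In the
latter case there is a vertex $q$, depending only on $G$, such that the chord from
$\gamma(s)$ to $\gamma(f_G(s))$ has $K_q$ on its right and touches it at an
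interior point of $\Pi$.
\end{lemma}

\begin{proof}
Cut the circle of directions at the outer edge normals $\nu$ of $Q$ and at their
negatives. On each open piece the extreme vertex $q$ is fixed, and every function
$\theta\mapsto\langle q-Ru_\theta,\nu\rangle$ is strictly monotone. So $\Theta$
meets the piece in an interval, and in the interior of that interval the pivot is
interior to $\Pi$. Thus $\Theta$ consists of $O(n)$ single directions and $O(n)$
open intervals with interior pivots, which we call \emph{fans}.

Each piece is handled in $O(\log n)$ time. The edges of $\Pi$ form two chains,
according to whether their function increases or decreases. Prolong the path of the
pivot at both ends by rays parallel to its middle tangent. All functions remain
strictly monotone along the prolonged curve. So it crosses the boundary of the
unbounded convex polygon defined by either chain exactly once. We find the crossing
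by binary search, testing on which side of the curve a vertex lies.

Within a fan, the line $\partial H_\theta$ turns counterclockwise, instantaneously
about its pivot. Since the pivot is interior to $\Pi$, both ends $a(\theta)$ and
$b(\theta)$ of the arc are continuous and strictly increasing. As anchors we take
the vertices of $\Pi$, the ends of the arcs of the single directions, and the
limits of $a$ and $b$ at both ends of each fan. Each is found in $O(\log n)$ time
by intersecting a line with $\Pi$, using an infinitesimal for the limits.

Fix a gap $G$, and regard the periodic translates of a fan as separate fans. The
range of $a$ on a fan lies to the left of $G$, lies to its right, or contains it.
For $s\in G$, the fan accordingly contributes nothing to the infimum $h(s)$, a
fixed anchor, or the value $b(a^{-1}(s))$. A single arc contributes nothing or a
fixed anchor. Let $c_G$ be the least anchor contributed. Two functions
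$b\circ a^{-1}$ never agree, since a directed chord determines $\theta$. By
continuity, one of them is smallest on all of $G$, if there are any. This is $f_G$.

We sort the anchors and obtain all $c_G$ as suffix minima. To obtain the $f_G$, we
sweep over one period and keep the fans that cover the current gap in a balanced
search tree. Two fans are compared in constant time, by the directions of their
tangents from the current point.
\end{proof}

\para{Where to start}
The next lemma reduces~\eqref{eq:close} to finitely many starting points. For edges
that turn about fixed points, piecewise convexity of the iterated map appears
in~\cite[Appendix~A]{Gillis}. We need two further observations. Rolling on a circle
is locally an upper envelope of turns about fixed points, and one projective change
of coordinates makes all these turns convex together.

\begin{lemma}\label{lem:anchor}
For $k=\OPT$, some anchor satisfies~\eqref{eq:close}.
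\end{lemma}

\begin{proof}
Let $F$ be the set of all $s$ that satisfy~\eqref{eq:close}. It is nonempty, and it
is closed because a limit of solutions is a solution. Monotonicity and periodicity
of $h$ give
\[
h(F)\subseteq F\qquad\text{and}\qquad
[s,\,h^k(s)-\Lambda]\subseteq F\ \text{ for }s\in F .
\]
Assume that $F$ contains no anchor, and fix $s\in F$. Then $h^j(s)$ lies in a gap
$G_j$ for $j=0,\dots,k$, and $G_k=G_0+\Lambda$. Let $J$ be the set of $t\in G_0$
with $h^j(t)\in G_j$ for all these $j$. Since $h$ is continuous and monotone on
gaps, $J$ is an open interval containing $s$. For $t\in J$ no iterate is an anchor,
so the step from $G_j$ to $G_{j+1}$ is given by $f_j:=f_{G_j}$.

Let $e_j$ be the edge of $\Pi$ that contains $\gamma(G_j)$, so that $e_k=e_0$. Each
chord passes through the interior of $\Pi$, and the gaps go around once. Hence
$e_0,\dots,e_{k-1}$ are distinct and in cyclic order.

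\emph{Coordinates.} Let $\ell_j$ be an affine function that vanishes on $e_j$ and
is positive inside $\Pi$, and put $w=\ell_0+\dots+\ell_{k-1}$. Regard these
functions as linear forms on $\R^3$. The projective map $x\mapsto(x,1)/w(x)$ into
the plane $w=1$ is defined on the interior of $\Pi$ and on the relative interiors
of the $e_j$, and it preserves segments. On each $e_j$ we use an affine coordinate
of its image, increasing in the direction of $\gamma$.

We claim that the central projection from $e_j$ to $e_{j+1}$ through any interior
point $z$ of $\Pi$ is convex in these coordinates. If $k=2$, the two image lines
are $\ell_0=0$ and $\ell_0=1$. They are parallel, so the projection is affine. Let
$k\ge3$. No three edge lines of a convex polygon are concurrent or mutually
parallel, so the forms $\ell_j$ span the dual of $\R^3$. The inequalities
$\ell_j\ge0$ therefore cut a \emph{bounded} $k$-gon from the plane $w=1$. Its sides
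contain the images of the $e_j$ in cyclic order. Take affine coordinates at the
corner between sides $j$ and $j+1$, with the positive axes along these sides. The
image of $z$ is a point $(\alpha,\beta)$ with $\alpha,\beta>0$. The projection
sends $(x,0)$ to $(0,y)$, where
\[
y=\beta+\frac{\alpha\beta}{x-\alpha},\qquad x>\alpha .
\]
This function is convex. Our coordinates are $-x$ and $y$, up to increasing affine
maps, so the claim follows.

\emph{Convexity of $f_j$.} Fix $t_1\in G_j$ with $f_j(t_1)\in G_{j+1}$, and let $z$
be the point where its chord touches the disk $K_q$. Let $\pi$ be the central
projection through $z$. For $t$ near $t_1$, the point $z\in K_q$ lies on or to the
right of the chord from $\gamma(t)$ to $\gamma(f_j(t))$. Hence $\pi(t)\le f_j(t)$,
with equality at $t_1$. A continuous function on an interval is convex if, near
each point, a convex function touches it there from below. So $f_j$ is convex in
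our coordinates on the interval where it maps into $G_{j+1}$.

\emph{Conclusion.} A composition of increasing convex functions is convex. If $\xi$
is the coordinate on $G_0$, then $\xi(h^k(t)-\Lambda)-\xi(t)$ is therefore a convex
function of $\xi(t)$ on $J$. It is nonnegative at $s$, and hence on all of $J$ to
one side of $s$. That part of $J$ lies in $F$. Let $t$ tend to the end $t'$ of $J$
on that side. Each $h^j(t)$ converges to a point of $F$ in the closure of $G_j$.
This point is not an anchor, so it lies in $G_j$. By continuity $t'\in J$, which is
impossible because $J$ is open.
\end{proof}

\begin{algorithm}[H]
\caption{\textsc{MinimalSolution}$(Q,r,\eps)$, after the cases treated above}
\begin{compactenum}[(1)]
\item compute the anchors and the description of $h$
\item for $k=1,2,\dots$, compute $h^k(s)$ for all anchors $s\in[0,\Lambda)$, until
one satisfies~\eqref{eq:close}
\item for this $s$, return the convex hull of
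$\gamma(s),\gamma(h(s)),\dots,\gamma(h^{k-1}(s))$
\end{compactenum}
\end{algorithm}

\begin{theorem}\label{thm:convex}
Let $Q$ be convex, $B=D_1$ and $r\ge\eps>0$. If a solution exists, one with exactly
$\OPT$ vertices can be computed in $O(n\cdot\OPT+n\log n)$ time.
\end{theorem}

\begin{proof}
By~\eqref{eq:close} the loop cannot stop before $k=\OPT$, and by
Lemma~\ref{lem:anchor} it stops then. Since $h$ is monotone and periodic, the
$O(n)$ current values stay sorted and span at most one period. We find their gaps
by merging them with the anchors. Their images are sorted too, so a second pointer
that advances along the anchors locates the images. Each advance is a comparison
with $c_G$ and a side test against a tangent line. The image is then $c_G$ or the
intersection of that tangent with a known edge. A round thus takes $O(n)$ time.
\end{proof}

For $r=\eps$ we have $\Pi=Q$. In this case Theorem~\ref{thm:convex} finds a polygon
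with the fewest vertices among all polygons inside $Q$ within Hausdorff distance
$2\eps$ of $Q$, with no restriction on where the vertices lie.

\section{Open Problems}\label{sec:open}

For the disk, both the decision problem and the computation of all feasible radii
have expected complexity $\Theta(n\log n)$. Several gaps remain.
\begin{inparaenum}[(i)]
\item Our bound for $\ehat$ exceeds the lower bound by a factor of $\log n$. Can
that factor be removed?
\item Can Theorems~\ref{thm:decide} and~\ref{thm:radius} be made deterministic?
\item For summands other than disks, we have not determined when a polygonal
solution exists at $\eps=\ehat$, nor how many vertices one needs for $\eps>\ehat$.
\item The algorithm of Theorem~\ref{thm:convex} takes quadratic time when $\OPT$ is
linear in $n$. Is there an exact algorithm with near-linear running time?
\item Problem~3 for nonconvex $Q$, already raised in~\cite{BHKP}, is not addressed
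by our methods.
\end{inparaenum}

\end{document}
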